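\documentclass{amsart}
\usepackage{amssymb}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Mutually orthogonal latin rectangles]{A linear lower bound on\\ mutually orthogonal latin rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical prolongation of a latin square is shown to apply simultaneously to half of a complete set of mutually orthogonal latin squares of prime order, at the cost of a few rows. For every large $n$, this gives $(\frac12-o(1))n$ mutually orthogonal latin rectangles with $n$ columns and at least $n-2n^{0.525}$ rows. The upper bound is $n-1$, and we attain it asymptotically for up to $(\frac12-o(1))n$ rows. A variant of the construction solves the social golfer problem asymptotically, with $n$ blocks per round, for all block sizes up to $n-4n^{0.525}$.
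\end{abstract}

\maketitle

\section{Introduction}

Let $2\le m\le n$. An $m\times n$ \emph{latin rectangle} is an array on $n$ symbols with no symbol repeated in a row or in a column. Two such rectangles are \emph{orthogonal} if no ordered pair of symbols occurs twice when they are superimposed. We write $N(m,n)$ for the largest number of mutually orthogonal $m\times n$ latin rectangles (MOLR). Thus $N(n):=N(n,n)$ counts mutually orthogonal latin squares (MOLS). The function $N(m,n)$ is nonincreasing in $m$, and it is well known that
$$N(n)\le N(m,n)\le n-1;$$
see \cite{Ballif}. Both inequalities are equalities when $n$ is a prime power.

A basic question in design theory is how much of this survives for arbitrary $n$. Chowla, Erd\H{o}s and Straus \cite{CES} proved that $N(n)$ grows at least as a power of $n$. The exponent was raised to $1/17$ by Wilson \cite{Wilson}, to $1/14.8$ by Beth \cite{Beth}, and slightly further by Lu \cite{Lu}. Erd\H{o}s \cite{Erdos} asked whether it can be taken to be $1/2$.

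One may hope for more after relaxing the problem. By \cite{CKL}, a set of $t$ MOLS of order $n$ gives $tn$ permutations of $n$ points, any two agreeing at most once, that is, a permutation code of distance $n-1$. Bereg and Dukes \cite{BD} showed that the maximum size $M(n,n-1)$ of such a code is at least $n^{1.0797}$ for all large $n$. Their argument, like those for MOLS, is a recursion guided by a sieve.

Here we relax the problem by leaving out a few rows. Small cases suggest that this can help. Franklin \cite{Franklin} found three MOLR of size $9\times10$ and Wanless \cite{Wanless} found four; see \cite{JMOS} for enumerations and further references. For large $n$, H\"aggkvist and Johansson \cite{HJ} proved that every latin rectangle with at most $(1-\epsilon)n$ rows has an orthogonal mate. Placing rectangles side by side gives $N(m,n_1+n_2)\ge\min\{N(m,n_1),N(m,n_2)\}$ for $m\le n_1,n_2$. With $n$ written as a sum of three or four nearly equal primes, this yields linearly many MOLR for up to about $n/4$ rows, but it says nothing once $m>n/2$. In that range we know of no earlier bound, valid for all $n$, that is even of order $\sqrt n$.

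Our main result is that leaving out $o(n)$ rows is enough for a linear bound.

\begin{thm}
\label{main}
For all sufficiently large $n$,
\begin{enumerate}
\item[(a)] $N(m,n)\ge \frac12 n-n^{0.525}$ whenever $2\le m\le n-2n^{0.525}$;
\item[(b)] $N(m,n)\ge n-2n^{0.525}-1$ whenever $2\le m\le \frac12n-n^{0.525}$.
\end{enumerate}
\end{thm}

So $N(m,n)$ is determined within a factor $2+o(1)$ in the first range, and asymptotically in the second. Every latin rectangle extends to a latin square \cite{Hall}. Hence there are $(\frac12-o(1))n$ latin squares of order $n$ which are mutually orthogonal outside a common set of $O(n^{0.525})$ rows.

The factor two disappears in a closely related problem. Let $R(n,s)$ be the largest number of partitions of a set of $sn$ points into $n$ blocks of size $s$, such that no two points share a block more than once. Finding $R(n,s)$ is the \emph{social golfer problem}; see \cite{MVA} for a survey of constructions. Counting the partners of one point gives
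\begin{equation}
\label{upper}
R(n,s)\le\frac{sn-1}{s-1}=n+\frac{n-1}{s-1}.
\end{equation}
We have $R(n,s)=1$ for $s>n$. For $s=n$ the partitions form a net, so $R(n,n)=N(n)+2$, and equality in (\ref{upper}) requires an affine plane of order $n$. Slightly smaller blocks allow near equality for every $n$.

\begin{thm}
\label{golf}
For all sufficiently large $n$ and all $s$ with $2\le s\le n-4n^{0.525}$,
$$R(n,s)\ge n-4n^{0.525}.$$
Moreover, $R(n,s)=(1-o(1))(sn-1)/(s-1)$ as $n\to\infty$, uniformly for $s$ in this range.
\end{thm}

Both theorems stop short of the square case, and we obtain no new bound on $N(n)$ or on $M(n,n-1)$.

The proofs take place inside one affine plane, whose order is a prime a little below $n$. The exponent $0.525$ enters only through the distance to that prime. Section~\ref{packings} translates rectangles into packings. Section~\ref{prolong} contains the construction, which is explicit, and the proof of Theorem~\ref{main}. We also show there that the constant $\frac12$ is best possible for prolongations of a plane of prime order. Theorem~\ref{golf} is proved in Section~\ref{larger}, and Section~\ref{discussion} lists some questions that remain.

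\section{Latin rectangles and resolvable packings}
\label{packings}

A \emph{packing} is a family of subsets, called \emph{blocks}, of a set of \emph{points}, such that two distinct points lie in at most one block. A \emph{parallel class} is a set of blocks partitioning the points. A \emph{resolvable transversal packing} RTP$(r,m,n)$ is a packing in which
\begin{itemize}
\item the points are partitioned into $r$ \emph{groups} of size $n$, and every block meets every group exactly once;
\item the blocks are partitioned into $m$ parallel classes, necessarily of size $n$.
\end{itemize}

The following equivalences are known. The link between MOLR and resolvable packings is used in \cite{HW}, and the symmetry between $r$ and $m$ corresponds to the reshaping transformation of \cite{JMOS}.

\begin{lemma}
\label{equiv}
For $2\le r,m\le n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $N(m,n)\ge r-1$;
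\item[(ii)] there is an RTP$(r,m,n)$;
\item[(iii)] there is an RTP$(m,r,n)$.
\end{enumerate}
Each of them implies $R(n,r)\ge m$.
\end{lemma}

\begin{proof}
Given $r-1$ MOLR on disjoint symbol sets, take as groups these symbol sets and the set of columns. Each cell gives a block, consisting of its column and its $r-1$ entries, and each row gives a parallel class. Two cells cannot share both a column and a symbol, since the rectangles are latin. They cannot share two symbols, by orthogonality. So (i) implies (ii).

Conversely, given an RTP$(r,m,n)$, index rows by the parallel classes and columns by one of the groups. A row and a column determine a block. Recording the point of this block in each of the other groups produces $r-1$ MOLR.

Interchanging points with blocks, and groups with parallel classes, shows that (ii) and (iii) are equivalent. The last assertion follows from (ii) by ignoring the groups.
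\end{proof}

Our packings will be drawn in the affine plane on $\F_q^2$, with coordinates $(z,y)$. By a \emph{line} we always mean a non-vertical line $y=az+b$, of \emph{slope} $a$ and \emph{intercept} $b$. The vertical set $C_x:=\{x\}\times\F_q$ is called a \emph{fiber}. Each block will be a subset of a line, and different blocks will be assigned different lines. The packing condition is then automatic.

\section{Prolonging an affine plane}
\label{prolong}

To \emph{prolong} a latin square, one replaces the entries on a transversal by a new symbol and moves them to a new row and column. This idea is classical, and it was applied to orthogonal pairs by Yamamoto \cite{Yamamoto} and by Hedayat and Seiden \cite{HS}. We apply it to many arrays at once, adding only columns. Each array gets its own transversals, which come from unused points of the plane. The new cells come from unused lines.

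Let $A,X\subseteq\F_q$. A \emph{$k$-prolongation} on $(A,X)$ consists of a set $E_x$ of $k$ points for each $x\in X$ and a set $F_a$ of $k$ lines for each $a\in A$, subject to three conditions.
\begin{enumerate}
\item[(P1)] The sets $E_x$ are pairwise disjoint, and none of their points has first coordinate in $X$.
\item[(P2)] The sets $F_a$ are pairwise disjoint, and none of their lines has slope in $A$.
\item[(P3)] For all $a\in A$ and $x\in X$, the lines of slope $a$ through the points of $E_x$ meet $C_x$ in $k$ distinct points, and the lines of $F_a$ meet $C_x$ in these same $k$ points.
\end{enumerate}

\begin{lemma}
\label{prol-rtp}
A $k$-prolongation on $(A,X)$ yields an RTP$(|X|,|A|,q+k)$.
\end{lemma}

\begin{proof}
For $x\in X$ put $G_x=C_x\cup E_x$. For $a\in A$ let $\mathcal L_a$ consist of $F_a$ and the $q$ lines of slope $a$. All these sets have size $q+k$. The sets $G_x$ are pairwise disjoint by (P1), and the sets $\mathcal L_a$ are pairwise disjoint by (P2).

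Fix $a$ and $x$, and assign to each line of $\mathcal L_a$ one of its points in $G_x$ as follows. A line of slope $a$ through a point of $E_x$ receives that point, which is unique by (P3). Every other line of $\mathcal L_a$ receives its point in $C_x$. The lines of slope $a$ then receive all of $E_x$ and all but $k$ points of $C_x$. By (P3), those $k$ points are the ones received by the lines of $F_a$. So the assignment is a bijection from $\mathcal L_a$ to $G_x$.

Define the block of a line to be the set of points it receives as $x$ runs over $X$. Each block meets each group $G_x$ once, and each $\mathcal L_a$ gives a parallel class. Since the blocks lie on distinct lines, they form a packing.
\end{proof}

Condition (P3) couples every group with every parallel class. It nevertheless has a simple solution for every $k$.

\begin{thm}
\label{construction}
Let $q$ be a power of the prime $p$, let $0\le k<q$, and put $r=\frac qp\lfloor\frac p2\rfloor$. Then there is an RTP$(r,q-k,q+k)$.
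\end{thm}

\begin{proof}
Choose representatives $c$ for the additive cosets of $\F_p$ in $\F_q$, one of them being $0$. Let $X$ consist of the elements $c+1,c+3,\dots,c+2\lfloor p/2\rfloor-1$. Then $|X|=r$, $0\notin X$ and $X\cap(X+1)=\emptyset$. Take any $k$-subset $K$ of $\F_q$, let $A=\F_q\setminus K$, and define
$$E_x=\{(x+1,\mu x):\mu\in K\},\qquad F_a=\{\,y=\mu z-a\;:\;\mu\in K\}.$$
The set $E_x$ has $k$ points because $x\ne0$. It lies in $C_{x+1}$, so (P1) holds. The lines of $F_a$ have slopes in $K$ and intercept $-a$, so (P2) holds. The line of slope $a$ through $(x+1,\mu x)$ meets $C_x$ at $(x,\mu x-a)$, and so does the line $y=\mu z-a$. These points are distinct for distinct $\mu$, which gives (P3). Now apply Lemma~\ref{prol-rtp}.
\end{proof}

The packing can be written as $r$ arrays $T_x$, $x\in X$. Their rows are indexed by $A$, and their columns and symbols by $\F_q\cup\{\infty_\mu:\mu\in K\}$. For $b\in\F_q$ the entries are
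$$T_x(a,b)=\begin{cases}\infty_\mu&\text{if }a(x+1)+b=\mu x\text{ with }\mu\in K,\\ ax+b&\text{otherwise,}\end{cases}$$
and $T_x(a,\infty_\mu)=\mu x-a$.

\begin{ex}
With $q=7$, $K=\{0\}$ and $X=\{1,3,5\}$, the arrays $T_1,T_3,T_5$ are as follows.
{\small\setlength{\arraycolsep}{2pt}
$$
\begin{array}{ccccccc|c}
1&2&3&4&5&\infty&0&6\\
2&3&4&\infty&6&0&1&5\\
3&\infty&5&6&0&1&2&4\\
4&5&6&0&1&2&\infty&3\\
5&6&0&1&\infty&3&4&2\\
6&0&\infty&2&3&4&5&1
\end{array}
\qquad
\begin{array}{ccccccc|c}
3&4&5&\infty&0&1&2&6\\
6&0&1&2&3&4&\infty&5\\
2&3&\infty&5&6&0&1&4\\
5&6&0&1&2&\infty&4&3\\
1&\infty&3&4&5&6&0&2\\
4&5&6&0&\infty&2&3&1
\end{array}
\qquad
\begin{array}{ccccccc|c}
5&\infty&0&1&2&3&4&6\\
3&4&\infty&6&0&1&2&5\\
1&2&3&\infty&5&6&0&4\\
6&0&1&2&\infty&4&5&3\\
4&5&6&0&1&\infty&3&2\\
2&3&4&5&6&0&\infty&1
\end{array}
$$}
Reorder the cells within each row, in the same way in all three arrays, so that every row of $T_1$ reads $0,1,\dots,6,\infty$. Then $T_3$ and $T_5$ become orthogonal $6\times 8$ latin rectangles.
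\end{ex}

Lemma~\ref{equiv} lets us read Theorem~\ref{construction} in two ways.

\begin{cor}
\label{prime}
If $q\ge5$ is prime and $0\le k\le q-2$, then
$$N(q-k,\,q+k)\ge\frac{q-3}2\qquad\text{and}\qquad N\Big(\frac{q-1}2,\,q+k\Big)\ge q-k-1.$$
\end{cor}

When $k=1$, only two rows are missing in the first bound. For instance, there are five MOLR of size $12\times14$ and thirteen of size $28\times30$. For general $n$ we use the following theorem.

\begin{lemma}[Baker, Harman and Pintz \cite{BHP}]
\label{bhp}
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{bhp}, write $n=q+k$ with $q$ prime and $0\le k\le n^{0.525}$. Then $q-k\ge n-2n^{0.525}$, and $(q-3)/2\ge\frac12n-n^{0.525}$ for large $n$. Both parts follow from Corollary~\ref{prime} on deleting surplus rows.
\end{proof}

Our construction reserves half of the fibers for the new symbols, although it uses only $k$ points in each of them. We next show that this cannot be avoided in a prolongation of a plane of prime order. The proof needs a fact about polynomials that often split.

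\begin{lemma}
\label{split}
Let $p$ be prime, $0<k<p$, and $S\subseteq\F_p$ with $|S|\ge(p+k)/2$. Suppose $G\in\F_p[u,v]$ has total degree $k$ and is monic of degree $k$ in $v$. If for each $u_0\in S$ all roots of $G(u_0,v)$ lie in $\F_p\setminus S$, then $G$ does not involve $u$.
\end{lemma}

\begin{proof}
Let $G_0$ be an irreducible factor of $G$, taken monic in $v$, of degree $d$ in $v$. Both kinds of degree are additive over factors, so $G_0$ has total degree $d$. Since $d<p$, it is separable over $\F_p(u)$. Its discriminant with respect to $v$ is therefore a nonzero polynomial in $u$, of degree at most $d(d-1)$.

Suppose $G_0(u_0,v)$ has $\nu$ distinct roots. Then the Sylvester matrix of $G_0$ and $\partial G_0/\partial v$ has corank at least $d-\nu$ at $u_0$, so the discriminant vanishes there to order at least $d-\nu$. Summing over $u_0\in S$, we find at least $d|S|-d(d-1)$ zeros of $G_0$ in $S\times(\F_p\setminus S)$.

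Assume that $G_0$ is not of the form $v-v_0$. By irreducibility, each $G_0(u,v_0)$ is a nonzero polynomial of degree at most $d$. So there are at most $d(p-|S|)$ such zeros. Comparing the two counts gives $2|S|\le p+d-1$, contrary to hypothesis. Thus every irreducible factor of $G$ has the form $v-v_0$.
\end{proof}

\begin{thm}
\label{limit}
Let $p$ be prime and $0<k<p$. If there is a $k$-prolongation on $(A,X)$ in $\F_p^2$, then $\min\{|A|,|X|\}<(p+k)/2$.
\end{thm}

\begin{proof}
Suppose that $|A|$ and $|X|$ are both at least $(p+k)/2$, and hence greater than $k$. Write a line of $F_a$ as $(\sigma,\beta)$, by slope and intercept. For $a\in A$ and $x\in X$, condition (P3) says that
\begin{equation}
\label{sets}
\{\gamma+a(x-e):(e,\gamma)\in E_x\}=\{\sigma x+\beta:(\sigma,\beta)\in F_a\}.
\end{equation}
For $0\le j\le k$, consider the $j$th elementary symmetric function of these $k$ elements. The left side of (\ref{sets}) expresses it, for fixed $x$, as a polynomial in $a$ of degree at most $j$. The right side expresses it, for fixed $a$, as a polynomial in $x$ of degree at most $j$. By Lagrange interpolation at $j+1$ elements of $X$, it agrees on $A\times X$ with a polynomial $P_j(a,x)$ of degree at most $j$ in each variable.

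Let $g_j(a)$ be the coefficient of $x^j$ in $P_j$, and let $h_j(x)$ be the coefficient of $a^j$. Since $|A|,|X|>j$, we may compare coefficients. For $a\in A$, the value $g_j(a)$ is the $j$th elementary symmetric function of the slopes in $F_a$. For $x\in X$, the value $h_j(x)$ is that of the elements $x-e$ with $(e,\gamma)\in E_x$. Define
$$G(a,v)=\sum_{j=0}^k(-1)^jg_j(a)\,v^{k-j},\qquad H(x,v)=\sum_{j=0}^kh_j(x)\,(v-x)^{k-j}.$$
Both have total degree $k$ and are monic of degree $k$ in $v$. For $a\in A$ and $x\in X$,
$$G(a,v)=\prod_{(\sigma,\beta)\in F_a}(v-\sigma),\qquad H(x,v)=\prod_{(e,\gamma)\in E_x}(v-e).$$
By (P1), (P2) and Lemma~\ref{split}, the polynomials $G$ and $H$ involve only $v$. Their coefficients of $v^{k-1}$ show that $g_1(a)$ and $h_1(x)-kx$ are constant. So the coefficient of $ax$ in $P_1$ equals both $0$ and $k$. This is impossible, as $p\nmid k$.
\end{proof}

\section{Packings with larger blocks}
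\label{larger}

A packing counted by $R(n,s)$ need not have groups, and this allows blocks of size greater than $n/2$. As before, a parallel class uses the $q$ lines of one slope and $k$ extra lines. Now the points which move to the extra lines can be chosen by a flow argument, so the exact identity (P3) is no longer needed. It is enough that the extra lines be evenly spread.

In this section $q$ is a sufficiently large prime, and
\begin{equation}
\label{params}
74\sqrt q\,\log q\le k\le q/10,\qquad n=q+k,\qquad q/2<s\le q-k.
\end{equation}
An \emph{interval} in $\Z_q$ is a set of cyclically consecutive residues. Put $D=8\log^2q$. Call $\lambda\in\Z_q\setminus\{0\}$ \emph{good} if, for all intervals $B$ and $J$,
\begin{equation}
\label{good}
\Big|\,|\{\beta\in B:\lambda\beta\in J\}|-\frac{|B||J|}q\,\Big|\le D.
\end{equation}
A standard exponential sum estimate shows that most multipliers are good.

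\begin{lemma}
\label{manygood}
At least $3(q-1)/4$ values of $\lambda$ are good.
\end{lemma}

\begin{proof}
For $h\ne0$ let $g(h)=1/(2\|h/q\|)$, where $\|\cdot\|$ is the distance to the nearest integer. Then $|\sum_{u\in J}e^{2\pi ihu/q}|\le g(h)$ for every interval $J$. By Fourier inversion, the left side of (\ref{good}) is at most
$$\Delta(\lambda):=\frac1q\sum_{h\ne0}g(h)g(\lambda h).$$
Also $\sum_{h\ne0}g(h)=q\sum_{h=1}^{(q-1)/2}1/h\le q\log q$. The average of $\Delta(\lambda)$ over $\lambda\neq0$ is thus at most $(q\log q)^2/(q(q-1))\le D/4$. Hence $\Delta(\lambda)>D$ for at most a quarter of the values of $\lambda$.
\end{proof}

Write $sn=wq+\rho$ with $0\le\rho<q$. Then $w=s+\lfloor sk/q\rfloor$, and $w<q$ because $sn\le q^2-k^2$. Our point set $V$ consists of the fibers $C_0,\dots,C_{w-1}$ and any $\rho$ points of $C_w$. It has $sn$ points, and every line contains $w$ or $w+1$ of them.

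A \emph{bundle} is a set of $k$ lines of equal slope whose intercepts form an interval. We say that a slope $\sigma$ \emph{suits} a slope $a$ if $\sigma\ne a$ and $(\sigma-a)^{-1}$ is good.

\begin{lemma}
\label{flow}
Suppose $\sigma$ suits $a$, and fix a bundle of slope $\sigma$. Then $V$ can be partitioned into $n$ blocks of size $s$, one on each line of slope $a$ and one on each line of the bundle.
\end{lemma}

\begin{proof}
Put $\lambda=(\sigma-a)^{-1}$, and let $B$ be the set of intercepts of the bundle. For $u\in\Z_q$, let $\ell_u$ be the line $y=az+u/\lambda$. The bundle line with intercept $\beta$ meets $\ell_u$ where $z=u-\lambda\beta$. This point lies in $C_0\cup\dots\cup C_{w-1}$ exactly when $u$ belongs to the interval
$$I_\beta:=\lambda\beta+\{0,1,\dots,w-1\}.$$
Let $\Gamma$ be the bipartite graph on $B$ and $\Z_q$ joining each $\beta$ to the elements of $I_\beta$. The edges of $\Gamma$ correspond to distinct points of $V$.

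The line $\ell_u$ has $d_u:=|\ell_u\cap V|-s$ points to spare. We have $|d_u-sk/q|\le1$ and $\sum_ud_u=sk$. It suffices to find a subgraph of $\Gamma$ with degree $s$ at each $\beta$ and degree $d_u$ at each $u$. Indeed, each bundle line can then take the $s$ points given by its edges, and each $\ell_u$ keeps its other $s$ points. By the integrality theorem for flows, it is enough to find edge weights in $[0,1]$ with these vertex sums.

Start with weight $s/w$ on every edge. The sum at each $\beta$ is correct. If $u$ has degree $c_u$ in $\Gamma$, the error at $u$ is
$$\eta(u):=d_u-c_us/w.$$
Since $\lambda$ is good, $|c_u-kw/q|\le D$, and so $|\eta(u)|\le D+1\le2D$. Moreover $\sum_u\eta(u)=0$.

We correct this error in six pieces. Split $\Z_q$ into consecutive intervals $J_1,\dots,J_6$ of lengths $\lfloor q/6\rfloor$ or $\lceil q/6\rceil$, and put $J_7=J_1$. Let $S_i$ be the sum of $\eta$ over $J_1\cup\dots\cup J_i$, so that $S_0=S_6=0$ and $|S_i|\le2Dq$. For $1\le i\le6$ define
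$$\eta_i=\Big(\eta+\frac{S_{i-1}}{|J_i|}\Big)\mathbf 1_{J_i}-\frac{S_i}{|J_{i+1}|}\mathbf 1_{J_{i+1}}.$$
Then $\eta=\eta_1+\dots+\eta_6$. Each $\eta_i$ has sum zero and is supported on $J_i\cup J_{i+1}$. Since every $J_i$ has length at least $q/7$, we also have $|\eta_i|\le16D$.

Let $B_i$ be the set of $\beta\in B$ with $J_i\cup J_{i+1}\subseteq I_\beta$. As $w>q/2$ and $|J_i\cup J_{i+1}|\le q/3+2$, this containment holds whenever $\lambda\beta$ lies in a certain interval of length at least $q/6-1$. By (\ref{good}) and (\ref{params}),
$$|B_i|\ge k/6-1-D\ge k/7.$$
For each $i$ and each $\beta\in B_i$, add $\eta_i(u)/|B_i|$ to the weight of the edge $\beta u$, for all $u\in I_\beta$. This leaves the sum at each $\beta$ unchanged and adds $\eta(u)$ to the sum at $u$. So all vertex sums are now correct.

Each $u$ lies in the support of at most two of the $\eta_i$. By (\ref{params}), a weight has therefore changed by at most
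$$2\cdot16D\cdot\frac7k=\frac{224D}k\le\frac k{3q}.$$
On the other hand, $s/w>1/2$ and
$$1-\frac sw=\frac{\lfloor sk/q\rfloor}w\ge\frac{k/2-1}q\ge\frac k{3q}.$$
All weights thus remain in $[0,1]$.
\end{proof}

It remains to give most slopes a bundle of their own.

\begin{thm}
\label{manyclasses}
If $q$ is a sufficiently large prime and (\ref{params}) holds, then $R(n,s)\ge q-2k$.
\end{thm}

\begin{proof}
The lines of any one slope contain $\lfloor q/k\rfloor$ disjoint bundles. Initially, call all $q$ slopes \emph{waiting}. At each step we choose a slope $\sigma$ not chosen before. We give its bundles, one each, to as many as possible of the waiting slopes that it suits, and those slopes stop waiting.

Suppose fewer than $2k\le q/5$ slopes have been chosen. By Lemma~\ref{manygood}, each waiting slope is suited by at least $3(q-1)/4-q/5\ge q/2$ unchosen slopes. So we can choose $\sigma$ to suit at least half of the waiting slopes. The step then either uses all $\lfloor q/k\rfloor$ bundles or at least halves the number waiting. Hence no slope is waiting after at most
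$$\frac q{\lfloor q/k\rfloor}+\log_2q+1\le\frac{10k}9+\log_2q+1<2k$$
steps.

At least $q-2k$ slopes $a$ were never chosen. For each of them, Lemma~\ref{flow} gives a parallel class on the lines of slope $a$ and the bundle given to $a$. These bundles are pairwise disjoint and have chosen slopes, so no line is used twice. The blocks therefore form a packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{golf}]
Apply Lemma~\ref{bhp} with $x=n-n^{0.51}$. For large $n$ it gives $n=q+k$, where $q$ is prime and
$$n^{0.51}\le k\le n^{0.51}+n^{0.525}\le\tfrac43n^{0.525}.$$
This $k$ lies in the range required by (\ref{params}), and
$$q-k\ge q-2k=n-3k\ge n-4n^{0.525}\ge s.$$
If $s\le(q-1)/2$, keep $s$ of the groups in Theorem~\ref{construction} to get $R(n,s)\ge q-k$. If $s>q/2$, then Theorem~\ref{manyclasses} gives $R(n,s)\ge q-2k$. This proves the first assertion.

For the second, fix $\epsilon>0$. When $s>1/\epsilon$ and $n$ is large, our lower bound is at least $1-2\epsilon$ times the upper bound (\ref{upper}). For the finitely many smaller $s$ we use a theorem of Kim, K\"uhn, Osthus and Tyomkyn \cite{KKOT}. For fixed $\Delta$ and $\epsilon$ and large $v$, it says that any graphs on $v$ vertices with maximum degree at most $\Delta$, and with at most $(1-\epsilon)\binom v2$ edges in total, have edge-disjoint copies in $K_v$. Take $v=sn$, and let each graph be a disjoint union of $n$ copies of $K_s$. This gives $R(n,s)\ge\lfloor(1-\epsilon)(sn-1)/(s-1)\rfloor$.
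\end{proof}

\section{Discussion}
\label{discussion}

The number of rows lost in Corollary~\ref{prime} is twice the distance from $n$ down to a prime. Any improvement on Lemma~\ref{bhp} therefore carries over to Theorem~\ref{main}. On the Riemann hypothesis $O(\sqrt n\log n)$ missing rows suffice, and on Cram\'er's conjecture $O(\log^2n)$ suffice. It would be very interesting to know whether $N(n-c,n)$ grows linearly for some constant $c$. We have shown this with $c=2$ only for those $n$ with $n-1$ a prime power.

The last rows cannot be found in the same plane. An RTP$(r,m,q+k)$ has $m(q+k)$ blocks and there are only $q^2$ lines, which forces $m\le q-k+k^2/(q+k)$. Similarly, a word in a permutation code of length $n$ occupies $n$ cells, while a point lies on only $q$ lines. A linear bound on $N(n)$, or a quadratic bound on $M(n,n-1)$, for all $n$ needs another idea.

We also do not know whether $N(m,n)=(1-o(1))n$ when, say, $m=\lfloor0.9n\rfloor$. Theorem~\ref{golf} shows that there is no obstruction once the groups are dropped, and Theorem~\ref{limit} rules out only prolongations in planes of prime order. The final contradiction in its proof disappears when the characteristic divides $k$. Planes of non-prime order may therefore do better for special values of $n$.

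Finally, the proof of Theorem~\ref{construction} rests on the fact that the difference $f(z+1)-f(z)$ of a polynomial $f$ has smaller degree than $f$. The same device may be useful for resolvable packings of higher strength over alphabets of arbitrary size.

\begin{thebibliography}{99}

\bibitem{BHP}
R.C.~Baker, G.~Harman and J.~Pintz, The difference between consecutive primes, II.
\emph{Proc. London Math. Soc.} 83 (2001), 532--562.

\bibitem{Ballif}
S.C.~Ballif, Upper bounds on sets of orthogonal colorings of graphs. arXiv:1110.2237.

\bibitem{BD}
S.~Bereg and P.J.~Dukes, A lower bound on permutation codes of distance $n-1$.
\emph{Des. Codes Cryptogr.} 88 (2020), 63--72.

\bibitem{Beth}
T.~Beth, Eine Bemerkung zur Absch\"atzung der Anzahl orthogonaler lateinischer Quadrate mittels Siebverfahren.
\emph{Abh. Math. Sem. Univ. Hamburg} 53 (1983), 284--288.

\bibitem{CES}
S.~Chowla, P.~Erd\H{o}s and E.G.~Straus, On the maximal number of pairwise orthogonal Latin squares of a given order.
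\emph{Canad. J. Math.} 12 (1960), 204--208.

\bibitem{CKL}
C.J.~Colbourn, T.~Kl\o ve and A.C.H.~Ling, Permutation arrays for powerline communication and mutually orthogonal Latin squares.
\emph{IEEE Trans. Inform. Theory} 50 (2004), 1289--1291.

\bibitem{Erdos}
P.~Erd\H{o}s, On the combinatorial problems which I would most like to see solved.
\emph{Combinatorica} 1 (1981), 25--42.

\bibitem{Franklin}
M.F.~Franklin, Triples of almost orthogonal $10\times10$ Latin squares useful in experimental design.
\emph{Ars Combin.} 17 (1984), 141--146.

\bibitem{HJ}
R.~H\"aggkvist and A.~Johansson, Orthogonal Latin rectangles.
\emph{Combin. Probab. Comput.} 17 (2008), 519--536.

\bibitem{Hall}
M.~Hall, An existence theorem for Latin squares.
\emph{Bull. Amer. Math. Soc.} 51 (1945), 387--388.

\bibitem{HW}
W.~Harvey and T.~Winterer, Solving the MOLR and social golfers problems.
\emph{Principles and Practice of Constraint Programming (CP 2005)}, Lecture Notes in Comput. Sci. 3709, Springer, 2005, 286--300.

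\bibitem{HS}
A.~Hedayat and E.~Seiden, On the theory and application of sum composition of Latin squares and orthogonal Latin squares.
\emph{Pacific J. Math.} 54 (1974), 85--113.

\bibitem{JMOS}
G.~J\"ager, K.~Markstr\"om, L.-D.~\"Ohman and D.~Shcherbak, Enumeration of sets of mutually orthogonal Latin rectangles.
\emph{Electron. J. Combin.} 31 (2024), P1.53.

\bibitem{KKOT}
J.~Kim, D.~K\"uhn, D.~Osthus and M.~Tyomkyn, A blow-up lemma for approximate decompositions.
\emph{Trans. Amer. Math. Soc.} 371 (2019), 4655--4742.

\bibitem{Lu}
M.G.~Lu, The maximum number of mutually orthogonal Latin squares.
\emph{Kexue Tongbao (English Ed.)} 30 (1985), 154--159.

\bibitem{MVA}
A.~Miller, I.~Valkov and R.J.R.~Abel, Combinatorial solutions to the Social Golfer Problem and Social Golfer Problem with Adjacent Group Sizes. arXiv:2507.23376.

\bibitem{Wanless}
I.M.~Wanless, Answers to questions by D\'enes on Latin power sets.
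\emph{European J. Combin.} 22 (2001), 1009--1020.

\bibitem{Wilson}
R.M.~Wilson, Concerning the number of mutually orthogonal Latin squares.
\emph{Discrete Math.} 9 (1974), 181--198.

\bibitem{Yamamoto}
K.~Yamamoto, Generation principles of Latin squares.
\emph{Bull. Inst. Internat. Statist.} 38 (1961), 73--76.

\end{thebibliography}
\end{document}
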